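\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\qi}{{\mathbf i}}
\newcommand{\qj}{{\mathbf j}}
\newcommand{\qk}{{\mathbf k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{definition*}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\begin{document}
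\title[Spectral curves and R\'enyi divergences]
{Spectral curves of quantum dichotomies and the sufficiency of R\'enyi divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galke, van Luijk and Wilming conjectured that two pairs of quantum states
with the same sandwiched R\'enyi divergences can be converted into each
other by positive trace-preserving maps. We determine exactly what these
divergences record, in terms of a determinantal curve attached to the pair,
and give conditions under which the components of that curve come from
common reducing subspaces. The conjecture is false in every dimension
$n\ge4$, and in dimension four it fails on an open set. For faithful states
it is true when both systems have dimension at most three. It is also true,
with no restriction on the second system, when the first pair is a qubit
pair, a generic qutrit pair, or a generic real pair of any dimension.
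\end{abstract}

\maketitle

\section{Introduction}

A pair $(\rho,\sigma)$ of density matrices on $\C^n$ is called a
\emph{dichotomy} of dimension $n$. Its sandwiched, or minimal, R\'enyi
divergences \cite{MDSFT,WWY} are
\begin{equation}\label{renyi}
D_\alpha(\rho\|\sigma)=\frac{\log Q_\alpha(\rho,\sigma)}{\alpha-1},\qquad
Q_\alpha(\rho,\sigma)=
\tr\Bigl(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,
\sigma^{\frac{1-\alpha}{2\alpha}}\Bigr)^{\alpha}.
\end{equation}
Powers of $\sigma$ are taken on its support, and $D_\alpha=\infty$ for
$\alpha>1$ unless that support contains the support of $\rho$. The
dichotomy is \emph{faithful} if both matrices are invertible, and
\emph{irreducible} if only scalars commute with both.

A basic question of statistics, and of quantum thermodynamics when
$\sigma$ is a Gibbs state, is whether one dichotomy can be converted into
another. The divergences give necessary conditions: for $\alpha\ge1/2$
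they do not increase under positive trace-preserving maps \cite{MR,J}.
If such a map is given and preserves a suitable divergence, then it can be
reversed on the dichotomy; see \cite{J} and the recent papers
\cite{LW,JL}. It is a different matter to produce a map from the values of
the divergences alone.

\begin{definition*}
Two dichotomies are \emph{equivalent} if each is the image of the other
under a positive trace-preserving map. They are \emph{partners} if their
divergences $D_\alpha$ are finite and equal for all $\alpha$ in some open
interval.
\end{definition*}

Galke, van Luijk and Wilming \cite{GLW} proved that classical partners are
equivalent. They observed that in the quantum case one must allow positive
maps that are not completely positive, because the divergences do not see
transposition. They showed that the Petz divergences and the maximal
divergences are insufficient even then. For the family \eqref{renyi} they
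found supporting evidence and made the following conjecture, which to our
knowledge has remained open.

\begin{conjecture*}[\cite{GLW}]
Partners are equivalent.
\end{conjecture*}

We will see that it is false. Put
\begin{equation}\label{Spm}
S_\pm=\begin{bmatrix}
0&\pm i&i&1\\ \mp i&0&i&1\\ -i&-i&0&1\\ 1&1&1&0
\end{bmatrix},\qquad \rho_\pm=\frac14\Bigl(I+\frac15S_\pm\Bigr),
\end{equation}
and let $\sigma$ be any faithful diagonal state with distinct eigenvalues.
Then $(\rho_+,\sigma)$ and $(\rho_-,\sigma)$ are partners, but no positive
trace-preserving map takes either one to the other. Our goal is to explain
this failure and to find out how far it extends.

The problem turns out to be one about determinantal hypersurfaces. For a
pair of positive definite matrices write
\begin{equation}\label{chi}
T=\sigma^{-1/2}\rho\,\sigma^{-1/2},\qquad H=\log\sigma,\qquad
\chi(\tau,\mu)=\det\bigl(\mu-e^{\tau H}T\bigr).
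\end{equation}
We call $\chi$ the \emph{characteristic function} of the pair. If
$\sigma=\sum s_iP_i$ is the spectral decomposition, the curve $\chi=0$ is
the section by $x_i=s_i^\tau/\mu$ of the joint spectrum
$\det(\sum x_iT^{1/2}P_iT^{1/2}-I)=0$ of a self-adjoint tuple.

Stessin and Tchernev \cite{ST}, continuing the work of Motzkin and Taussky
\cite{MT}, asked when a component of a joint spectrum comes from a common
reducing subspace. Their method is to pass to exterior powers, where the
product of the eigenvalues on a component traces out a line. Perturbation
theory at a point of this line gives operator identities, which are then
combined into a vanishing sum of squares. We follow this plan. In
\cite{ST} positivity is obtained from a second joint spectrum, in which
one operator is inverted. Here it comes from arithmetic: the eigenvalues
of $H$ are placed on a lattice, and $k(k-1)\ge0$ for every integer $k$.

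We now state the results. Let $s_1,\dots,s_n$ be the eigenvalues of
$\sigma$. The roots of $\chi$ can be written as $s_j^\tau\nu_j(\tau)$,
where each $\nu_j$ is real analytic on $\R$ and stays between two positive
constants as $\tau\to+\infty$. For commuting states the $\nu_j$ are the
likelihood ratios. Throughout, primes refer to a second dichotomy.

\begin{theoremA}
Two faithful dichotomies are partners if and only if, for every function
$\nu$ on $\R$,
\[
\sum_{j:\ \nu_j=\nu}s_j=\sum_{j:\ \nu'_j=\nu}s'_j .
\]
In that case their divergences agree for all $\alpha>0$.
\end{theoremA}

So the divergences know the components of the curve, but only up to
splitting a component into rescaled copies. The next theorem shows that
such copies belong to reducing subspaces. We call $\sigma$
\emph{nonresonant} if $\prod s_j^{k_j}\ne1$ for every nonzero integer
vector $k$ with $\sum k_j=0$.

\begin{theoremB}
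Let $(\rho,\sigma)$ be faithful and irreducible, with $\sigma$ diagonal and
nonresonant. A faithful dichotomy is a partner of $(\rho,\sigma)$ if and
only if it is unitarily equivalent to a direct sum
$\bigoplus_\kappa c_\kappa(R_\kappa,\sigma\otimes I_{m_\kappa})$, where
$c_\kappa>0$ and
\begin{equation}\label{power}
\det(R_\kappa-X\otimes I_{m_\kappa})=\det(\rho-X)^{m_\kappa}
\quad\text{for all diagonal }X.
\end{equation}
\end{theoremB}

This leads to the positive part of the answer.

\begin{theoremC}
Let $(\rho,\sigma)$ be faithful of dimension $n$, and let
$(\rho',\sigma')$ be a partner of dimension $n'$. The two are equivalent in
each of the following cases:
\begin{itemize}
\item[(1)] $n=2$, or $\rho$ and $\sigma$ commute;
\item[(2)] $(\rho,\sigma)$ is irreducible, $\sigma$ is nonresonant, and
either $n=3$ or $\rho$ is real in an eigenbasis of $\sigma$;
\item[(3)] $n\le3$ and $n'\le3$;
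\item[(4)] $(\rho,\sigma)$ is irreducible, $\sigma$ is nonresonant,
$n\ge4$, $n'<2n$, and in an eigenbasis of $\sigma$ every block
$\rho_{I,I^c}$ with $2\le|I|\le n-2$ has rank at least two.
\end{itemize}
\end{theoremC}

We claim no novelty for commuting states. Case (2) covers almost every
qutrit dichotomy and almost every real dichotomy of any dimension, against
all partners. The hypotheses on $(\rho,\sigma)$ in (4) hold almost
everywhere. The negative part of the answer is the following.

\begin{theoremD}
Call two faithful partners \emph{incomparable} if no positive
trace-preserving map takes either one to the other.
\begin{itemize}
\item[(1)] For every $n\ge4$ and every faithful state $\sigma$ on $\C^n$
with distinct eigenvalues, there are incomparable partners
$(\rho_+,\sigma)$ and $(\rho_-,\sigma)$.
\item[(2)] There is a nonempty open set of dichotomies of dimension $4$,
each of which has an incomparable partner of dimension $8$.
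\item[(3)] There are incomparable partners $(\rho,\sigma_\pm)$ of dimension
$6$ such that
\[
\det\bigl(f(\rho)+g(\sigma_+)\bigr)=\det\bigl(f(\rho)+g(\sigma_-)\bigr)
\]
for all functions $f,g$. They have the same $\alpha$-$z$, log-Euclidean,
maximal and hockey-stick divergences, in both orders of the arguments.
\end{itemize}
\end{theoremD}

By Theorem C, the dimension $4$ in (1) and the dimensions $4$ and $8$ in
(2) are the smallest possible. By (3), the conjecture cannot be repaired by
adding these other standard families to \eqref{renyi}.

Theorem A is proved in Section~\ref{S:char}. Section~\ref{S:lines} studies
the lines that components produce in exterior powers, and
Section~\ref{S:reducing} uses them to prove Theorem B.
Section~\ref{S:positive} contains the proof of Theorem C. In
Section~\ref{S:necessary} we obtain invariants of conversion, which are
applied in Section~\ref{S:examples} to prove Theorem D. Some remaining
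questions are collected in Section~\ref{S:remarks}.

\section{Characteristic functions}\label{S:char}

Let $(\rho,\sigma)$ be a pair of positive definite matrices. For
$\tau=1/\alpha$ the matrix in parentheses in \eqref{renyi} is
\[
A(\tau)=e^{\tau H/2}Te^{\tau H/2},
\]
and its characteristic polynomial is $\chi(\tau,\cdot)$. By Rellich's
theorem \cite[Chapter II, \S6]{K}, its eigenvalues are given by positive
real analytic functions $\mu_1,\dots,\mu_n$ on $\R$.

Let $[t_-,t_+]$ be the smallest interval containing the spectrum of $T$.
By the min-max principle, for $\tau>0$ the $j$th largest eigenvalue of
$A(\tau)$ is the $j$th largest eigenvalue of $\sigma^\tau$ times a number
in $[t_-,t_+]$. For large $\tau$ the intervals $s^\tau[t_-,t_+]$ belonging
to distinct eigenvalues $s$ of $\sigma$ are disjoint. We can therefore
number the branches so that
\[
\nu_j(\tau)=s_j^{-\tau}\mu_j(\tau)\in[t_-,t_+]
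\quad\text{for all large }\tau.
\]
We call $h_j=\log s_j$ the \emph{weight} of $\mu_j$. With this notation,
\begin{equation}\label{Q}
Q_\alpha(\rho,\sigma)=\sum_j s_j\,\nu_j(1/\alpha)^\alpha .
\end{equation}
In particular, $Q_\alpha$ is analytic on $(0,\infty)$ and tends to
$\tr\sigma$ as $\alpha\to0$. The limit for singular states was studied in
\cite{DL}; we only need the following consequence of an upper bound.

\begin{lemma}\label{faithful}
If $(\rho',\sigma')$ is a partner of a faithful dichotomy, then $\rho'$ and
$\sigma'$ have the same support.
\end{lemma}

\begin{proof}
Let $\rho''$ be the compression of $\rho'$ to the support of $\sigma'$, and
form $T'$ from $(\rho'',\sigma')$ on that support. On the given interval,
$Q_\alpha(\rho',\sigma')=Q_\alpha(\rho'',\sigma')$. The right side is
analytic on $(0,\infty)$, because it is the trace of the $\alpha$th power
of the positive definite operator $T'^{1/2}\sigma'^{1/\alpha}T'^{1/2}$ on
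the range of $T'$. So it agrees everywhere with the function $Q_\alpha$ of
the faithful dichotomy. At $\alpha=1$ we get $\tr\rho''=1$, whence
$\rho''=\rho'$.

If $\rho'$ has rank $r$, the min-max principle bounds
$Q_\alpha(\rho',\sigma')$ by $\|T'\|^\alpha$ times the sum of the $r$
largest eigenvalues of $\sigma'$. Letting $\alpha\to0$ shows that this sum
is $1$.
\end{proof}

A dichotomy is equivalent to its restriction to the common support of its
states. From now on we may therefore assume that all partners are faithful.

\begin{proof}[Proof of Theorem A]
Sufficiency and the last assertion follow from \eqref{Q}. For necessity, we
show that the two occurrences of $\alpha$ in \eqref{Q} can be varied
independently.

Take $H$ diagonal and fix one of its eigenvalues $h$. The numbers
$e^{-h\tau}\mu_j(\tau)$ are the roots $\nu$ of
$\det(T-\nu e^{\tau(h-H)})$. For the other eigenvalues $w$ of $H$ put
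$y_w=e^{-|w-h|\tau}$, and multiply each row belonging to an eigenvalue
$w<h$ by $y_w$. The determinant becomes a polynomial $p_h(\nu,y)$, and
\[
p_h(\nu,0)=(-\nu)^{n_-}\det(T_{\ge h}-\nu P_h).
\]
Here $n_-$ is the number of eigenvalues of $H$ below $h$, $T_{\ge h}$ is
the compression of $T$ to the eigenspaces with $w\ge h$, and $P_h$ is the
eigenprojection for $h$. The nonzero roots of $p_h(\cdot,0)$ are the
eigenvalues of a Schur complement of $T_{\ge h}$, so they lie in
$[t_-,t_+]$.

Let $\gamma$ be a contour around this interval in the right half-plane.
The function
\[
G_h(\alpha,y)=\frac1{2\pi i}\int_\gamma\nu^\alpha\,
\frac{\partial_\nu p_h(\nu,y)}{p_h(\nu,y)}\,d\nu
\]
is holomorphic for $\alpha\in\C$ and $y$ near $0$. For large $\tau$,
$G_h(\alpha,y(\tau))$ is the sum of $\nu_j(\tau)^\alpha$ over the branches
of weight $h$, since the other roots tend to $0$ or $\infty$.

Expand all the $G_h$, for both dichotomies, in powers of $y$. We obtain
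\begin{equation}\label{dirichlet}
\sum_js_j\nu_j(\tau)^\alpha-\sum_js'_j\nu'_j(\tau)^\alpha
=\sum_{\omega}g_\omega(\alpha)e^{-\omega\tau}.
\end{equation}
The exponents $\omega$ run over a subset of $[0,\infty)$ without finite
accumulation points, the $g_\omega$ are entire, and the series converges
absolutely and uniformly for $|\alpha|\le1$ and large $\tau$.

For partners the left side vanishes when $\alpha=1/\tau$, by analyticity.
Suppose that $\omega$ is the least exponent with $g_\omega\not\equiv0$.
Then $g_\omega(1/\tau)=O(e^{-\epsilon\tau})$ for some $\epsilon>0$, which
is impossible for a nonzero function analytic at $0$. Hence
\eqref{dirichlet} vanishes for all $|\alpha|\le1$ and all large $\tau$.
Choose a large $\tau$ at which distinct functions among the $\nu_j,\nu'_j$
take distinct values. The theorem follows from the linear independence of
the functions $\alpha\mapsto x^\alpha$, $x>0$.
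\end{proof}

\section{Components and lines in exterior powers}\label{S:lines}

Let $\cR$ be the ring of finite sums $\sum c_ke^{\omega_k\tau}$ with
$c_k\in\C$ and $\omega_k\in\R$. It is the group algebra of $(\R,+)$, and
any finitely many of its elements lie in a ring of Laurent polynomials.
Hence $\cR$ is an integrally closed domain whose units are the monomials.
It follows that $\chi\in\cR[\mu]$ is uniquely a product of monic
polynomials in $\cR[\mu]$ that are irreducible over the field of fractions.
We call these the \emph{components} of $\chi$.

The roots of a component $f$ are some of the branches $\mu_j$. Let $W$ be
the multiset of their weights. The constant term of $f$ divides that of
$\chi$, so it is a unit. Comparing growth as $\tau\to+\infty$, we get
\begin{equation}\label{line}
\prod_{\mu_j\text{ a root of }f}\mu_j(\tau)
=c\,\exp\Bigl(\tau\sum_{w\in W}w\Bigr),\qquad c>0 .
\end{equation}
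The left side is an eigenvalue of $\wedge^kA(\tau)$, where $k=\deg f$.
Thus, in the coordinates $(\tau,\log\mu)$, each component gives a line in
the spectral curve of an exterior power.

For $a\in\R$ let $f^{(a)}$ be the monic polynomial whose roots are those of
$f$ multiplied by $e^{a\tau}$. It is irreducible if $f$ is, and
$f^{(a)}\ne f$ for $a\ne0$ by \eqref{line}. Note that $\chi^{(a)}$ is the
characteristic function of $(e^a\rho,e^a\sigma)$.

We will use the following substitutions. Any group homomorphism
$\phi:\R\to\C^*$, continuous or not, defines a ring homomorphism
$\cR\to\C$ by $e^{\omega\tau}\mapsto\phi(\omega)$. It takes $\chi$ to
$\det(\mu-\phi(H)T)$. Nonresonance says that $h_2-h_1,\dots,h_n-h_1$ are
linearly independent over $\mathbb Q$. In that case the values of $\phi$,
or of an additive map $\ell:\R\to\R$, can be prescribed arbitrarily on
these differences.

\begin{proposition}\label{irreducible}
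If $(\rho,\sigma)$ is irreducible and $\sigma$ is nonresonant, then $\chi$
is irreducible.
\end{proposition}

\begin{proof}
Let $f$ be a component of degree $k$ with weights $h_i$, $i\in I$. Write
$h_J=\sum_{j\in J}h_j$, and let $e_J$, $|J|=k$, be the basis of
$\wedge^k\C^n$ formed from eigenvectors $e_j$ of $H$. By \eqref{line},
\[
\det\bigl(ce^{h_I\tau}-\wedge^k(e^{\tau H}T)\bigr)=0\quad\text{in }\cR .
\]
Choose an additive $\ell$ such that $\ell(h_j)$ equals, up to a common
constant, $1$ for $j\in I$ and $0$ otherwise. Substitute $\phi=e^{t\ell}$.
We find that for every real $t$ the number $c$ is an eigenvalue of
\[
M_t=D_t(\wedge^kT)D_t,\qquad D_te_J=e^{t(|I\cap J|-k)/2}e_J .
\]
As $t\to+\infty$, $M_t$ tends to the rank one matrix
$(\det T_{II})e_Ie_I^*$. Hence $c=\det T_{II}$, and $c$ is the largest
eigenvalue of $M_t$ for large $t$. Since also
$\langle M_te_I,e_I\rangle=\det T_{II}$, the vector $e_I$ is an eigenvector
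of $M_t$, and so of $\wedge^kT$. This means that the span of the $e_i$,
$i\in I$, is invariant under $T$. It is also invariant under $\sigma$, so
$k=n$.
\end{proof}

The next lemma is first order perturbation theory along the lines
\eqref{line}. It does not require nonresonance. Write
$\chi=\prod_\kappa f_\kappa^{m_\kappa}$ with distinct components
$f_\kappa$, and let $W_\kappa$ be the weights of $f_\kappa$. The roots of
$\prod f_\kappa$ are distinct analytic functions, so we can fix a real
$\tau_0$ where they take distinct values. Put $A=A(\tau_0)$, and let
$E_\kappa$ be the spectral projection of $A$ for the roots of
$f_\kappa(\tau_0,\cdot)$.

\begin{lemma}\label{trace}
Let $\ell:\R\to\R$ be additive and let $p_\kappa$ be monic quadratic
polynomials. Then
\[
\sum_\kappa\tr\bigl(E_\kappa\,p_\kappa(\ell(H))\bigr)
=\sum_\kappa m_\kappa\sum_{w\in W_\kappa}p_\kappa(\ell(w)).
\]
\end{lemma}

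\begin{proof}
Put $N=\ell(H)$ and $A_t=e^{tN/2}Ae^{tN/2}$. The substitution
$\phi(\omega)=e^{\tau_0\omega+t\ell(\omega)}$ takes $\chi$ to the
characteristic polynomial of $A_t$. For small $t$, the eigenvalues of $A_t$
near those belonging to $E_\kappa$ are therefore the roots of the image of
$f_\kappa^{m_\kappa}$. By \eqref{line} their product is a constant times
$\exp(tm_\kappa\sum_{w\in W_\kappa}\ell(w))$.

The logarithm of this product is
$\frac1{2\pi i}\int\log z\,\tr(z-A_t)^{-1}dz$, taken around these
eigenvalues. Its derivative at $t=0$ is
$\frac12\tr(E_\kappa A^{-1}(NA+AN))=\tr(E_\kappa N)$. Thus
\[
\tr(E_\kappa N)=m_\kappa\sum_{w\in W_\kappa}\ell(w),\qquad
\tr E_\kappa=m_\kappa|W_\kappa| .
\]
This takes care of the linear and constant terms. The quadratic terms add
up to $\tr N^2$ on both sides, because $\sum E_\kappa=I$ and the weights of
all the branches are the eigenvalues of $H$.
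\end{proof}

\begin{corollary}\label{linear}
If all components of $\chi$ have degree one, then $\rho$ and $\sigma$
commute.
\end{corollary}

\begin{proof}
Here $W_\kappa=\{w_\kappa\}$. Take $\ell(x)=x$ and
$p_\kappa(x)=(x-w_\kappa)^2$. The lemma gives $HE_\kappa=w_\kappa E_\kappa$.
So $H$ commutes with $A$, and hence with $\rho$.
\end{proof}

\section{Shifted components and common reducing subspaces}
\label{S:reducing}

We now separate the shifted copies of one component. The difficulty is that
the weights of different copies may overlap or interlace.

\begin{proposition}\label{split}
Let $(\rho,\sigma)$ be irreducible with $\sigma$ nonresonant. Let
$(\rho',\sigma')$ be a positive definite pair with
$\chi'=\prod_\kappa(\chi^{(a_\kappa)})^{m_\kappa}$, where the $a_\kappa$
are distinct. Then $(\rho',\sigma')$ is an orthogonal direct sum of pairs
with characteristic functions $(\chi^{(a_\kappa)})^{m_\kappa}$.
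\end{proposition}

\begin{proof}
By Proposition~\ref{irreducible}, the $\chi^{(a_\kappa)}$ are the
components of $\chi'$. Their weights are
$W_\kappa=\{a_\kappa+h_1,\dots,a_\kappa+h_n\}$. Let $\cL\subset\R$ be the
group generated by the differences $h_i-h_j$, and let $P_w$ be the
eigenprojections of $H'$.

First we reduce to the case where all weights lie in one coset of $\cL$.
Let $\phi$ be a homomorphism of $\R$ into the unit circle that is trivial
on $\cL$, and put $U=\phi(H')$. Since $\phi(H)$ is scalar, the
factorization of $\chi'$ shows that the eigenvalues of $UT'$ have the same
moduli as those of $T'$. The sum of their squared moduli is therefore
$\tr T'^2=\tr(UT')^*(UT')$. This is the case of equality in Schur's
inequality, so $UT'$ is normal. Thus $U$ commutes with $T'^2$, and hence
with $T'$.

Such homomorphisms separate the cosets of $\cL$. Consequently
$P_wT'P_{w'}=0$ unless $w-w'\in\cL$, and the pair splits according to
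cosets. Each $W_\kappa$ lies in a single coset, so the characteristic
function of each summand is a product of some of the
$(\chi^{(a_\kappa)})^{m_\kappa}$. We may assume that there is only one
summand.

Then, for each $\kappa$, every eigenvalue $w$ of $H'$ has a unique
expression
\begin{equation}\label{coordinates}
w=a_\kappa+\sum_jk_jh_j,\qquad k_j\in\mathbb Z,\quad\sum_jk_j=1 .
\end{equation}
Fix $i$, and choose an additive $\ell$ with $\ell(h_j)=\delta_{ij}+b$ for
some constant $b$. With $r_\kappa=\ell(a_\kappa)+b$ we have
$\ell(w)-r_\kappa=k_i$. Apply Lemma~\ref{trace} to $(\rho',\sigma')$ with
\[
p_\kappa(x)=(x-r_\kappa)(x-r_\kappa-1).
\]
The right side is zero, since $k_i\in\{0,1\}$ for $w\in W_\kappa$. On the
left, each $p_\kappa(\ell(H'))$ is positive semidefinite, because its
eigenvalues are the numbers $k_i(k_i-1)$. Hence
$p_\kappa(\ell(H'))E_\kappa=0$ for every $\kappa$.

This holds for every $i$. So $P_wE_\kappa\ne0$ forces all the $k_i$ in
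\eqref{coordinates} to be $0$ or $1$, that is, $w\in W_\kappa$.

For $\kappa\ne\lambda$ the sets $W_\kappa$ and $W_\lambda$ have at most one
common point. Indeed, a common point gives $a_\kappa-a_\lambda=h_i-h_j$
with $i\ne j$, and by nonresonance this determines $i$ and $j$. Therefore
at most one term in
\[
0=E_\lambda E_\kappa=\sum_wE_\lambda P_wE_\kappa
\]
can be nonzero, and so all terms vanish. It follows that each $E_\kappa$
commutes with $H'$. It also commutes with $A'(\tau_0)$, and hence with
$\rho'$. The characteristic function on its range is a factor of $\chi'$,
and evaluation at $\tau_0$ identifies it as
$(\chi^{(a_\kappa)})^{m_\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the decomposition exists, and put $X=\mu\sigma^{1-\tau}$ in
\eqref{power}. The branches of the $\kappa$th summand are seen to be the
$c_\kappa^\tau\mu_j(\tau)$, each taken $m_\kappa$ times. Since
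$\sum c_\kappa m_\kappa=\tr\sigma'=1$, the functions $Q_\alpha$ agree. This
direction uses neither irreducibility nor nonresonance.

Conversely, let $(\rho',\sigma')$ be a faithful partner. By Theorem A every
root of $\chi'$ has the form $e^{a\tau}\mu_j(\tau)$, so it is a root of the
irreducible polynomial $\chi^{(a)}$. Thus Proposition~\ref{split} applies.

Consider a summand with characteristic function $(\chi^{(a)})^m$. Its
weights are the $a+h_j$, each taken $m$ times, so it has the form
$e^a(R,\sigma\otimes I_m)$. The pair $(R,\sigma\otimes I_m)$ has
characteristic function $\chi^m$. Substituting a homomorphism $\phi$ gives
\eqref{power} for $X=\mu\,\phi(H)^{-1}\sigma$. By nonresonance, every
invertible diagonal matrix has this form, and both sides of \eqref{power}
are polynomials in $X$.
\end{proof}

\section{Dichotomies determined by their divergences}\label{S:positive}

Suppose that a dichotomy is a direct sum of positive multiples of
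$(\rho,\sigma)$ and of its transpose. Then it is equivalent to
$(\rho,\sigma)$. In one direction take the same direct sum of multiples of
the input and its transpose. In the other direction add up the diagonal
blocks, transposing where needed. In view of Theorem B, we have to find
when \eqref{power} forces this form.

\begin{lemma}\label{holonomy}
Let $\rho$ be a self-adjoint $n\times n$ matrix whose graph of nonzero
off-diagonal entries is connected. Assume that $\rho$ is real or that
$n=3$. Let $R=(R_{ij})$ be self-adjoint, with $m\times m$ blocks, and
satisfy \eqref{power}. Then conjugation by a block diagonal unitary turns
$R$ into a direct sum of copies of $\rho$ and $\rho^t$.
\end{lemma}

\begin{proof}
Taking leading coefficients in the variables $x_i$, $i\notin I$, shows that
\eqref{power} holds for the principal submatrices indexed by any set $I$.
For $|I|=1$ this gives $R_{ii}=\rho_{ii}I_m$. For $|I|=2$ it then gives
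$R_{ij}R_{ij}^*=|\rho_{ij}|^2I_m$. So $R_{ij}=\rho_{ij}U_{ij}$ with
unitaries $U_{ij}=U_{ji}^*$ attached to the edges of the graph.

Let $I$ be a cycle without chords. Let $\pi$ and $U$ be the products of the
$\rho_{ij}$ and of the $U_{ij}$ around it. After a block diagonal
conjugation, all the $U_{ij}$ on the cycle but one are the identity, and
the last is diagonal. Then $R_{II}$ is a direct sum of $m$ matrices, each
obtained from $\rho_{II}$ by multiplying the entry on one edge by an
eigenvalue $u$ of $U$.

After subtracting $X$, such a matrix has determinant
$p(X)\pm2\re(u\pi)$. The nonconstant polynomial $p$ and the sign do not
depend on $u$. Hence
\[
\prod_u\bigl(p\pm2\re(u\pi)\bigr)=(p\pm2\re\pi)^m ,
\]
and so $u\pi\in\{\pi,\bar\pi\}$ for every $u$.

If the graph is a triangle, this is the assertion. If $\rho$ is real, we
get $U=I_m$ on every cycle without chords. Splitting along chords, we get
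the same on every cycle. Once the $U_{ij}$ are made trivial on a spanning
tree, they are therefore all trivial. The same argument applies when $n=3$
and the graph is a tree.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma~\ref{faithful} we may assume that the partner is faithful. Case
(2) follows from Theorem B and Lemma~\ref{holonomy}.

Consider case (1). If $\rho$ and $\sigma$ commute, the $\nu_j$ are
constant. By Theorem A so are the $\nu'_j$, and Corollary~\ref{linear}
shows that $\rho'$ and $\sigma'$ commute. Theorem A now says that the
likelihood ratio has the same distribution under $\sigma$ and under
$\sigma'$. Both dichotomies are equivalent to the classical one obtained by
merging outcomes with equal ratio. A noncommuting qubit dichotomy is
irreducible, nonresonant and real in a suitable eigenbasis, so it falls
under (2).

In case (3), by (1) we may assume that both dichotomies are noncommuting
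and of dimension three. We claim that $\nu_1,\nu_2,\nu_3$ are distinct.
Otherwise $\mu_2=e^{a\tau}\mu_1$, say. If $f$ is the component with root
$\mu_1$, then $ff^{(a)}$ divides $\chi$, whether or not $a=0$. So all
components have degree one, contrary to Corollary~\ref{linear}. The same
applies to the partner. Theorem A now gives $\chi=\chi'$, and we may take
$\sigma=\sigma'$ diagonal.

If the $s_j$ are distinct, so are their pairwise products, and the
coefficients of $\chi$ determine all principal minors of $T$. These give
the $T_{ii}$, the $|T_{ij}|$ and $\re(T_{12}T_{23}T_{31})$. They determine
$T$ up to diagonal unitary conjugation and transposition.

If $s_1=s_2\ne s_3$, choose the eigenbasis so that $T_{13}=0$, $T_{23}>0$
and $T_{12}\ge0$, and do the same for $T'$. Then $\chi$ determines
\[
T_{33},\quad T_{11}+T_{22},\quad T_{11}T_{22}-T_{12}^2,\quad
(T_{11}+T_{22})T_{33}-T_{23}^2,\quad\det T .
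\]
Since $\det T=T_{33}(T_{11}T_{22}-T_{12}^2)-T_{11}T_{23}^2$, these numbers
determine $T$.

In case (4), Theorem B shows that $n'=n$, that we may take
$\sigma'=\sigma$, and that $\rho'$ has the same principal minors as $\rho$.
We use a theorem of Loewy \cite{L}. Let $M$ be an irreducible $n\times n$
matrix, $n\ge4$, such that for each $I$ with $2\le|I|\le n-2$ one of
$M_{I,I^c}$ and $M_{I^c,I}$ has rank at least two. Then any matrix with the
same principal minors is diagonally similar to $M$ or to $M^t$. In our
situation both matrices are self-adjoint with connected graph. The entries
of the similarity therefore have equal moduli, and it can be taken unitary.
\end{proof}

\section{Necessary conditions for conversion}\label{S:necessary}

The results of this section belong to the known theory of sufficiency for
positive maps; see \cite{J} for the first lemma and \cite{LW} for the role
of Jordan algebras. We include proofs of the special cases that we need.
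All maps act on self-adjoint matrices, and adjoints are taken with respect
to the trace.

\begin{lemma}\label{recovery}
If a positive trace-preserving map $\Phi$ takes a faithful dichotomy to a
faithful partner, then the two are equivalent.
\end{lemma}

\begin{proof}
Put $Vx=\sigma'^{-1/4}\Phi(\sigma^{1/4}x\sigma^{1/4})\sigma'^{-1/4}$. The
map $V^*V$ preserves positivity and fixes $\sigma^{1/2}$, so its powers are
bounded. Being self-adjoint, it is a contraction in the Hilbert--Schmidt
norm.

For $x=\sigma^{-1/4}\rho\sigma^{-1/4}$ we have
$\|Vx\|^2=Q_2(\rho',\sigma')=Q_2(\rho,\sigma)=\|x\|^2$. Hence $V^*Vx=x$.
This says that the positive trace-preserving map
\[
\Psi(y)=\sigma^{1/2}\Phi^*(\sigma'^{-1/2}y\sigma'^{-1/2})\sigma^{1/2}
\]
takes $\rho'$ to $\rho$. It clearly takes $\sigma'$ to $\sigma$.
\end{proof}

Write $x\circ y=(xy+yx)/2$. A unital positive map $F$ satisfies Kadison's
inequality $F(x^2)\ge F(x)^2$ \cite{Ka}. If equality holds at $x$, then
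applying the inequality to $x+ty$ gives $F(x\circ y)=F(x)\circ F(y)$ for
all $y$. By duality, $F^*(F(x)\circ y)=x\circ F^*(y)$. Take $y=I$ and
$y=F(x)$, and put $\omega=F^*(I)$. If equality holds at $x^2$ as well, we
get
\[
x^2\circ\omega=F^*(F(x)^2)=x\circ(x\circ\omega).
\]
This is the identity $[x,[x,\omega]]=0$. As $x$ is self-adjoint, we
conclude that
\begin{equation}\label{module}
x\omega=\omega x,\qquad F^*(F(x))=x\omega .
\end{equation}

\begin{proposition}\label{jordan}
Let $(\rho,\sigma)$ and $(\rho',\sigma')$ be faithful, irreducible and
equivalent, of dimensions $n$ and $n'$. There are unital Jordan algebras
$\cJ\ni\rho,\sigma$ and $\cJ'\ni\rho',\sigma'$ of self-adjoint matrices,
and a Jordan isomorphism $\theta:\cJ'\to\cJ$ that preserves the normalized
trace, such that $\theta(n'\rho')=n\rho$ and $\theta(n'\sigma')=n\sigma$.
\end{proposition}

\begin{proof}
Let $\Phi$ take the first dichotomy to the second, and let $\Psi$ take it
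back. Let $\cJ$ and $\cJ'$ be the fixed spaces of $\Phi^*\Psi^*$ and
$\Psi^*\Phi^*$. For $x\in\cJ$ the matrix $\Phi^*\Psi^*(x^2)-x^2$ is
positive semidefinite and has expectation zero in $\sigma$, so it vanishes.
Thus $\cJ$ is a Jordan algebra, and so is $\cJ'$.

The Ces\`aro limit $\cE$ of the powers of $\Phi^*\Psi^*$ is a unital
positive projection onto $\cJ$, and $\cE^*$ fixes $\rho$ and $\sigma$. By
\eqref{module}, $\omega=\cE^*(I)$ commutes with $\cJ$, and
$\cE^*(\cJ)=\cJ\omega$. Since $\omega\ge\cE^*(\sigma)=\sigma$ is
invertible, a dimension count shows that $\cJ\omega$ is the whole range of
$\cE^*$. It therefore contains $\rho$ and $\sigma$, which then commute with
$\omega$. By irreducibility $\omega$ is scalar, so $\rho,\sigma\in\cJ$. In
the same way $\rho',\sigma'\in\cJ'$.

The restriction $\theta$ of $\Phi^*$ to $\cJ'$ is a bijection onto $\cJ$
with inverse $\Psi^*$. For $x\in\cJ'$ put $y=\Phi^*(x^2)-\Phi^*(x)^2\ge0$.
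Kadison's inequality for $\Psi^*$ gives $\Psi^*y\le0$. So
$\tr\sigma y=\tr\sigma'\Psi^*y\le0$, and $y=0$. Hence $\theta$ is a Jordan
isomorphism.

By \eqref{module} with $F=\Phi^*$, the matrix $\Phi(I)$ commutes with
$\cJ'$. It is thus equal to $(n/n')I$, and $\Phi(\theta x)=(n/n')x$. Taking
traces shows that $\theta$ preserves the normalized trace. The last
assertion follows because $\Phi$ is injective on $\cJ$.
\end{proof}

Jordan isomorphisms preserve products of the form $xyx$, which gives the
invariant that we will use.

\begin{corollary}\label{invariant}
Let each of $a,b,c,g$ be a fixed real polynomial in $n\rho$ or in
$n\sigma$, and put $B=gcg$. If two faithful irreducible partners give
different values to $\frac1n\tr(aBbB)$, then they are incomparable.
\end{corollary}

\section{Examples: equal minors and quaternions}\label{S:examples}

Matrices with equal principal minors that are not related by diagonal
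similarity and transposition go back to Hartfiel and Loewy \cite{HL}. As in
their work, our examples start from an off-diagonal block of rank one. To
obtain an open set we pass to quaternions.

For a self-adjoint quaternion matrix $M$, the Moore determinant is
\[
\qdet M=\sum_{\pi}\operatorname{sign}(\pi)
\prod_{(i_1\dots i_k)\text{ a cycle of }\pi}
\re(M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ki_1}).
\]
It is the usual determinant when $M$ is complex. Let $\widehat M$ be
obtained by replacing each quaternion with its $2\times2$ complex matrix.
Then $\det\widehat M=(\qdet M)^2$ \cite{Dy}. For real diagonal $X$, the
formula shows that $\qdet(M-X)$ is determined by the principal minors
$\qdet M_{II}$.

For unit quaternions $x,y,z$ let
\[
S(x,y,z)=\begin{bmatrix}
0&z&\bar y&1\\ \bar z&0&x&1\\ y&\bar x&0&1\\ 1&1&1&0
\end{bmatrix}.
\]
Its principal minors of orders one and two are $0$ and $-1$. The remaining
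ones are
\begin{equation}\label{minors}
2\re x,\quad2\re y,\quad2\re z,\quad2\re(zxy),\quad
3-2\re(zx+xy+yz).
\end{equation}
For $S_z=S(\qi,-\qi,z)$ with $z$ purely imaginary, these are $0,0,0,0,1$,
independently of $z$. On the other hand $(S_z^2)_{42}=z-\qi$, so
\begin{equation}\label{values}
|(S_z^2)_{42}|^2=0,\ 4,\ 2\qquad\text{for}\quad z=\qi,\ -\qi,\ \qj .
\end{equation}
The first two of these matrices are the $S_\pm$ of \eqref{Spm}.

\begin{proof}[Proof of Theorem D(1)]
Take $\sigma$ diagonal. For $n>4$, enlarge $S_\pm$ by putting $1$ in the
positions $(j,j+1)$ and $(j+1,j)$ for $4\le j<n$, and $0$ in all other new
positions. Expansion along this path shows that the two matrices still have
equal principal minors. Their norms are at most $4$, so
$\rho_\pm=(I+S_\pm/5)/n$ are faithful states.

The dichotomies $(\rho_\pm,\sigma)$ have the same characteristic function,
and so they are partners. They are irreducible because $\sigma$ has simple
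spectrum and the graph of $S_\pm$ is connected. In
Corollary~\ref{invariant} take $g=5(n\rho-I)=S_\pm$ and $c=I$, and let
$a,b$ be the fourth and second spectral projections of $\sigma$. By
\eqref{values} the invariant is $0$ for one dichotomy and $4/n$ for the
other.
\end{proof}

\begin{proof}[Proof of Theorem D(2)]
Let $\Theta$ send a self-adjoint $4\times4$ quaternion matrix to its $15$
principal minors. We claim that $\Theta$ is a submersion at $S_\qj$.
Consider the following variations.
\begin{itemize}
\item Changing the four diagonal entries moves the minors of order one
independently.
\item Changing the moduli of the six off-diagonal entries fixes those, and
moves the minors of order two independently.
\item Moving $x,y,z$ on the unit sphere in the direction of $1$ fixes all
the preceding minors, and moves the first three in \eqref{minors}
independently.
\item Moving $x=\qi$ on the unit sphere in the directions $\qk$ and $\qj$
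fixes these thirteen minors to first order. The last two in \eqref{minors}
have derivatives $(2,0)$ and $(0,2)$, respectively.
\end{itemize}
So the differential has a triangular submatrix of rank $15$, and the claim
follows.

Since $\Theta(S_\qj)=\Theta(S_+)$, every complex self-adjoint $S$ close
enough to $S_+$ has the same principal minors as some quaternion matrix
$S'$ close to $S_\qj$.

Fix a faithful diagonal state $\sigma_0$ with simple spectrum, and let
$(\rho,\sigma)$ be any dichotomy near $(\rho_+,\sigma_0)$. After
conjugation by a unitary near $I$, the state $\sigma$ is diagonal and
$\rho=(I+S/5)/4$ with $S$ near $S_+$. Put
\[
R=\tfrac14\bigl(I+\tfrac15\widehat{S'}\bigr),\qquad
(\rho',\sigma')=\tfrac12(R,\sigma\otimes I_2).
\]
This is a faithful dichotomy on $\C^8$, and \eqref{power} holds with $m=2$.
By the first paragraph of the proof of Theorem B, it is a partner of
$(\rho,\sigma)$.

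The pair $(\widehat{S_\qj},\sigma_0\otimes I_2)$ is irreducible. Indeed, a
matrix commuting with it is block diagonal. The last column of $S_\qj$
makes the four blocks equal, and the common block commutes with
$\widehat\qi$ and $\widehat\qj$, so it is scalar. Irreducibility is an open
condition, so both of our dichotomies are irreducible. The invariant used
in part (1) equals $\frac14|(S^2)_{42}|^2$ for the first and
$\frac14|(S'^2)_{42}|^2$ for the second. By \eqref{values} these numbers
are near $0$ and $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem D(3)]
Let $\zeta=e^{2\pi i/3}$. For each choice of sign consider the six vectors
\[
v_j=(1,\sqrt2\,\zeta^j,0),\qquad v_{3+j}=(1,0,\sqrt2\,\zeta^{\pm j}),
\qquad j=1,2,3,
\]
and their Gram matrix $G^\pm=(v_j^*v_k)$. Since $\sum v_jv_j^*=6I$, the
matrix $G^\pm/6$ is a projection of rank three.

The entries of $G^+$ and $G^-$ are nonzero and have the same moduli. A
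principal minor of order three is $|\det(v_j,v_k,v_l)|^2$. For either sign
it is $0$ if the three vectors come from the same triple, and $12$
otherwise. Minors of higher order vanish. So all principal minors agree.
Put
\[
\rho=\tfrac1{21}\diag(1,\dots,6),\qquad
\sigma_\pm=\tfrac19\bigl(I+\tfrac16G^\pm\bigr).
\]
Then $f(\rho)+g(\sigma_\pm)$ is a diagonal matrix plus a multiple of
$G^\pm$, and the asserted equality of determinants follows.

Consequently the spectrum of $f(\rho)+g(\sigma_\pm)$ does not depend on the
sign. Neither does that of $f(\rho)g(\sigma_\pm)$ when $f$ does not vanish.
This covers the quantities
\[
\tr(\rho^{\alpha/z}\sigma^{(1-\alpha)/z})^z,\qquad
\tr e^{\alpha\log\rho+(1-\alpha)\log\sigma},\qquad
\tr(\rho-t\sigma)_+ ,
\]
which define the $\alpha$-$z$ divergences \cite{AD} (including the Petz and
sandwiched ones), the log-Euclidean divergences and the hockey-stick
divergences. It therefore also covers the divergences of \cite{HT}, which
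are built from the last family. The maximal divergences are given by
expressions $\tr\sigma F(T)$. These are determined by the function
\[
\tr\sigma(T-t)^{-1}
=\partial_u\log\det(\rho-t\sigma+u\sigma^2)\big|_{u=0},
\]
so they agree as well. The same arguments apply with the two states
interchanged.

Both dichotomies are irreducible. Let $P_j$ be the spectral projections of
$\rho$. In Corollary~\ref{invariant} take $g=G^\pm$, $c=P_2+P_5$, $a=P_1$
and $b=P_4$. Then
\[
\tr(aBbB)=|G^\pm_{12}G^\pm_{24}+G^\pm_{15}G^\pm_{54}|^2
=|i\sqrt3\mp i\sqrt3|^2,
\]
which is $0$ for one sign and $12$ for the other.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

Theorems C and D settle the conjecture and locate its first failure. They
do not classify all dichotomies that are determined by their divergences,
and we mention two cases that remain.

For an irreducible pair with nonresonant $\sigma$, Theorem B reduces the
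classification to the equation \eqref{power}. For generic $\rho$, the only
solutions are sums of copies of $\rho$ and $\rho^t$ when $n\le3$. For $n=4$
there are further solutions on an open set. They exist because quaternion
matrices have enough parameters to move all principal minors independently,
and this count fails in large dimensions.

\begin{problem}
For $n\ge5$, is almost every complex dichotomy of dimension $n$ equivalent
to all of its partners? By Theorem C(4), an inequivalent partner of a
generic dichotomy has dimension at least $2n$.
\end{problem}

The proof of Proposition~\ref{split} uses the fact that the weights of a
component form a simplex in a lattice. This is no longer true for an
equally spaced spectrum, as for a truncated harmonic oscillator.

\begin{problem}
Can a faithful qutrit dichotomy with resonant $\sigma$ have an inequivalent
partner? By Theorem C(3), such a partner has dimension at least four.
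\end{problem}

\begin{thebibliography}{MDSFT}

\bibitem[AD]{AD} K. M. R. Audenaert and N. Datta,
\emph{$\alpha$-$z$-R\'enyi relative entropies},
J. Math. Phys. 56 (2015), 022202.

\bibitem[DL]{DL} N. Datta and F. Leditzky,
\emph{A limit of the quantum R\'enyi divergence},
J. Phys. A 47 (2014), 045304.

\bibitem[Dy]{Dy} F. J. Dyson,
\emph{Correlations between eigenvalues of a random matrix},
Comm. Math. Phys. 19 (1970), 235--250.

\bibitem[GLW]{GLW} N. Galke, L. van Luijk and H. Wilming,
\emph{Sufficiency of R\'enyi divergences},
IEEE Trans. Inform. Theory 70 (2024), 5057--5076.

\bibitem[HL]{HL} D. J. Hartfiel and R. Loewy,
\emph{On matrices having equal corresponding principal minors},
Linear Algebra Appl. 58 (1984), 147--167.

\bibitem[HT]{HT} C. Hirche and M. Tomamichel,
\emph{Quantum R\'enyi and $f$-divergences from integral representations},
Comm. Math. Phys. 405 (2024), 208.

\bibitem[J]{J} A. Jen\v{c}ov\'a,
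\emph{R\'enyi relative entropies and noncommutative $L_p$-spaces}, I and II,
Ann. Henri Poincar\'e 19 (2018), 2513--2542, and 22 (2021), 3235--3254.

\bibitem[JL]{JL} A. Jen\v{c}ov\'a and L. van Luijk,
\emph{Sufficient positive maps between von Neumann algebras: R\'enyi
divergences}, arXiv:2608.28510.

\bibitem[Ka]{Ka} R. V. Kadison,
\emph{A generalized Schwarz inequality and algebraic invariants for
operator algebras}, Ann. of Math. 56 (1952), 494--503.

\bibitem[K]{K} T. Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[L]{L} R. Loewy,
\emph{Principal minors and diagonal similarity of matrices},
Linear Algebra Appl. 78 (1986), 23--64.

\bibitem[LW]{LW} L. van Luijk and H. Wilming,
\emph{Sufficiency and Petz recovery for positive maps}, arXiv:2604.08380.

\bibitem[MT]{MT} T. S. Motzkin and O. Taussky,
\emph{Pairs of matrices with property L},
Trans. Amer. Math. Soc. 73 (1952), 108--114.

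\bibitem[MR]{MR} A. M\"uller-Hermes and D. Reeb,
\emph{Monotonicity of the quantum relative entropy under positive maps},
Ann. Henri Poincar\'e 18 (2017), 1777--1788.

\bibitem[MDSFT]{MDSFT} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr
and M. Tomamichel,
\emph{On quantum R\'enyi entropies: a new generalization and some
properties}, J. Math. Phys. 54 (2013), 122203.

\bibitem[ST]{ST} M. I. Stessin and A. B. Tchernev,
\emph{Spectral algebraic curves and decomposable operator tuples},
arXiv preprint, September 2015.

\bibitem[WWY]{WWY} M. M. Wilde, A. Winter and D. Yang,
\emph{Strong converse for the classical capacity of entanglement-breaking
and Hadamard channels via a sandwiched R\'enyi relative entropy},
Comm. Math. Phys. 331 (2014), 593--622.

\end{thebibliography}
\end{document}
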